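\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{On the classifying spaces of graph products: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\def\co{\colon\thinspace}
\def\wt{\widetilde}
\def\W{\overline{W}}
\def\id{\mathrm{id}}

\begin{document}

\begin{abstract}
Cai proved that the classifying space of a graph product of simplicial groups
is weakly equivalent to the polyhedral product of their classifying spaces,
and that the same holds for bar constructions of connected Hopf algebras. We
deduce both theorems from one explicit formula, which splits a word in the
augmentation ideals into two subwords. The argument needs no theory of
amalgams, no normal form and no induction on the graph. It applies to all
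augmented algebras over a field, and the formula also gives the homology of a
graph product of simplicial groups.
\end{abstract}

\maketitle

\section{Introduction}
Take one circle for each vertex of a graph and fill in one torus for each
clique. The resulting space is aspherical, and its fundamental group is the
right-angled Artin group of the graph; this goes back to Kim and Roush
\cite{KR80}. The circles may be replaced by classifying spaces of arbitrary
discrete groups (see Davis \cite{Dav12} and Stafa \cite{Sta15}). Panov, Ray and
Vogt \cite{PRV04} obtained the analogue for circle groups; see
\cite[Section 2]{PR24} for an account in the setting of topological groups.

Let $K$ be the flag complex of the graph. Cai \cite[Theorem 2.1]{Cai23} showed
that for any simplicial groups $G_1,\ldots,G_m$, the polyhedral product
$\underline{\W(G)}^K$ is a classifying space for the graph product
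$\underline{G}^K$. He proved the corresponding statement for bar constructions
of connected Hopf algebras in \cite[Theorem 5.2]{Cai23}. Both proofs cut $K$
into full subcomplexes and proceed by induction, so that the difficulty lies in
a theorem about amalgams. For groups this is Whitehead's theorem, in the
simplicial form of Kan and Thurston \cite{KT76}. For Hopf algebras an analogue
has to be established, using the freeness theorem of Milnor and Moore,
Lemaire's basis of an amalgam, and Moore's comparison theorem.

Here we prove the two results directly and by the same argument (see Theorems
\ref{thm:group} and \ref{thm:algebra}). We pass from groups to group rings and
take the letters of a word from the augmentation ideals. The defining relations
then merge or exchange letters, but never cancel a pair of them. Call a letter
\emph{terminal} if its vertex is equal or adjacent to the vertex of every later
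letter. Since nothing cancels, the relations respect this property, and
separating the terminal letters from the others is a well-defined linear map.
This map exhibits the reduced chain complex of the homotopy fiber of
$\underline{\W(G)}^K\to\W(\underline{G}^K)$ as a retract of an acyclic complex
(see Lemma \ref{lem:key}).

Only the defining presentation of a graph product enters the proof. The other
ingredients are the universal bundle of a simplicial group, the
Eilenberg--Zilber and Hurewicz theorems, and the uniqueness of free
resolutions. In particular the algebras need not be connected or carry a
coproduct. With the K\"unneth theorem, the same map also shows that homology
over a field preserves graph products (see Theorem \ref{thm:homology}). This is
\cite[Theorem 4.2]{Cai23}; its form for loop spaces is due to Dobrinskaya
\cite{Dob09}, and has been extended beyond flag complexes by Stanton and
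Vylegzhanin \cite{SV26}, using pushouts.

Several of the ideas are borrowed. Removing the last commuting block of a word
comes from the work of Cartier and Foata \cite{CF69} on partially commutative
monoids. Resolutions built from cliques occur in Fr\"oberg's work on quadratic
algebras \cite{Fro75}; for graph products see Dicks and Leary \cite{DL94} and
Cohen \cite{Coh95}. For Hopf algebras, our complex $E$ appears in the proof of
\cite[Proposition 5.3]{Cai23}, where its acyclicity is a consequence of the
theorem on bar constructions; we reverse that implication. The monoid with
idempotent generators in our appendix is used in \cite[Section 4]{Cai23}, and
the same equivalence of words is used for operator algebras by Caspers and Fima
\cite{CF17}. What we add is the splitting \eqref{def:theta}, which can be
checked on the defining relations without knowing a basis.

Section \ref{sec:group} contains the lemma and the theorem for simplicial
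groups. Bar constructions are treated in Section \ref{sec:bar} and homology in
Section \ref{sec:homology}. Section \ref{sec:app} is an appendix, needed only
for Section \ref{sec:homology}.

\section{On the classifying space}\label{sec:group}
Throughout, $K$ is a flag complex with vertex set $\{1,\ldots,m\}$. Two
vertices are \emph{adjacent} if they are distinct and span an edge. Thus the
simplices of $K$ are exactly the sets of pairwise adjacent vertices, the empty
set included.

For pointed simplicial sets $X_1,\ldots,X_m$, the \emph{polyhedral product}
$\underline{X}^K\subset\prod_{i=1}^mX_i$ is the union, or equivalently the
colimit, of the subsets $\prod_{i\in\sigma}X_i$, $\sigma\in K$. For simplicial
groups $G_1,\ldots,G_m$, the \emph{graph product} $\underline{G}^K$ is the
colimit of the simplicial groups $G_\sigma=\prod_{i\in\sigma}G_i$. In each
dimension it is the free product of the $G_i$, subject to the relations that
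$G_i$ commutes with $G_j$ for adjacent $i,j$.

For a simplicial group $G$, an $n$-simplex of $W(G)$ is a sequence
$(x_0,\ldots,x_n)$ in which $x_p\in G$ has dimension $n-p$. The faces and
degeneracies of $z=(x_0,\ldots,x_n)$ are
\begin{equation}\label{def:W}
\begin{aligned}
d_jz&=(d_jx_0,\ldots,d_1x_{j-1},(d_0x_j)x_{j+1},x_{j+2},\ldots,x_n),
   \quad 0\leq j<n,\\
d_nz&=(d_nx_0,\ldots,d_1x_{n-1}),\\
s_jz&=(s_jx_0,\ldots,s_0x_j,1,x_{j+1},\ldots,x_n), \quad 0\leq j\leq n.
\end{aligned}
\end{equation}
Forgetting $x_0$ gives the classifying space $\W(G)$. The projection
$W(G)\to\W(G)$ is a Kan fibration with fiber $G$ and contractible total space,
and there is a natural isomorphism of groups $\pi_1\W(G)\cong\pi_0G$ (see
\cite[\S21]{May67}). The functor $\W$ preserves products.

\begin{thm}[Cai \cite{Cai23}]\label{thm:group}
For any simplicial groups $G_1,\ldots,G_m$, the map
\[
\phi\co\underline{\W(G)}^K\longrightarrow\W(\underline{G}^K),\qquad
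\big((g_{i,p})_{p=1}^n\big)_{i=1}^m\longmapsto
(g_{1,p}\,g_{2,p}\cdots g_{m,p})_{p=1}^n,
\]
is a simplicial injection and a weak homotopy equivalence. It is natural with
respect to homomorphisms $G_i\to\wt{G}_i$ and to inclusions $L\subset K$ of
flag subcomplexes, in particular of full subcomplexes.
\end{thm}

We shall deduce this from a lemma about algebras, for which we now fix
notation.

Let $k$ be a commutative ring. An \emph{algebra} is a graded associative
$k$-algebra with a unit and an augmentation $\varepsilon$. Group rings are
placed in degree $0$, so that all signs depending on degrees may be ignored for
Theorem \ref{thm:group}. Let $A_1,\ldots,A_m$ be algebras with augmentation
ideals $J_1,\ldots,J_m$. Their \emph{graph product} $A=\underline{A}^K$ is the
tensor algebra on $\bigoplus_iJ_i$ modulo the relations
\begin{align}
a\otimes b&=ab && (a,b\in J_i),\label{rel:merge}\\
a\otimes b&=(-1)^{|a||b|}\,b\otimes a &&
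  (a\in J_i,\ b\in J_j,\ \text{$i,j$ adjacent}).\label{rel:swap}
\end{align}
A homomorphism out of $A$ is the same as a family of homomorphisms out of the
$A_i$ whose images commute, in the graded sense, for adjacent vertices. Hence
$A$ is the colimit of the algebras $A_\sigma=\bigotimes_{i\in\sigma}A_i$,
$\sigma\in K$. A \emph{letter} is a homogeneous element of some $J_i$, possibly
zero, labeled by its \emph{vertex} $i$. A \emph{word} is a finite sequence of
letters, possibly empty.

Now let the $A_i$ be simplicial algebras, and form $A$ dimension by dimension.
Write $A^{(q)}$ for its algebra of $q$-simplices. The simplicial module $W(A)$
has
\[
W_n(A)=A^{(n)}\otimes A^{(n-1)}\otimes\cdots\otimes A^{(0)},
\]
with the operators \eqref{def:W}, except that $d_nz$ is multiplied by
$\varepsilon(x_n)$. We regard simplicial modules as chain complexes with
$\partial=\sum_j(-1)^jd_j$, and take their tensor products dimension by
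dimension. The action
\[
\mu\co A\otimes W(A)\to W(A),\qquad
a\otimes(x_0,x_1,\ldots,x_n)\mapsto(ax_0,x_1,\ldots,x_n),
\]
is a simplicial map.

A \emph{monomial} is a sequence $(x_0,\ldots,x_n)$ of words, where the letters
of $x_p$ have dimension $n-p$. Its \emph{support} is the set of vertices of its
letters. The module $W_n(A)$ is generated by the monomials, with the following
defining relations: linearity in each letter, and \eqref{rel:merge},
\eqref{rel:swap} for two consecutive letters of one word. These relations
preserve the support, and a face or degeneracy operator either kills a monomial
or preserves its support. So $W(A)$ is the direct sum of simplicial submodules
$W(A)_I$ indexed by the supports $I\subset\{1,\ldots,m\}$.

\begin{lem}\label{lem:key}
Let $E\subset W(A)$ be the simplicial submodule spanned by the monomials
$(x_0,\ldots,x_n)$ such that the support of $(x_1,\ldots,x_n)$ is a simplex of
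$K$. Then $H_n(E)=0$ for $n>0$, and $\varepsilon$ induces an isomorphism
$H_0(E)\cong k$.
\end{lem}

\begin{proof}
The monomials without letters span the constant simplicial module $k$. Thus
$E=k\oplus\wt{E}$, where $\wt{E}$ is spanned by the other monomials in the
statement. Put
\[
C=\bigoplus_{\emptyset\neq\sigma\in K}W(A)_\sigma .
\]
The usual operator $c(x_0,\ldots,x_n)=(1,x_0,\ldots,x_n)$ preserves $C$. It
satisfies $d_0c=\id$, and $d_{j+1}c=cd_j$ in positive dimensions, while
$d_1c=0$ on $C_0$. Hence $\partial c+c\partial=\id$ on $C$. By the
Eilenberg--Zilber theorem \cite[VIII.8]{Mac63}, the complex $A\otimes C$ is
chain homotopy equivalent to the tensor product of the complexes $A$ and $C$,
so it has zero homology. Also $\mu(A\otimes C)\subset\wt{E}$. It is therefore
enough to find a chain map
\[
\theta\co\wt{E}\to A\otimes C\qquad\text{with}\qquad\mu\theta=\id .
\]

Call a letter of a monomial \emph{terminal} if its vertex is equal or adjacent
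to the vertex of every letter to its right in the whole monomial. This depends
only on the sequence of vertices. Let $x_0'$ and $x_0''$ be the subwords of
$x_0$ formed by its non-terminal and its terminal letters, respectively. For
any monomial of $W(A)$ we set
\begin{equation}\label{def:theta}
\theta(x_0,x_1,\ldots,x_n)=(-1)^e\,x_0'\otimes(x_0'',x_1,\ldots,x_n)
\in A\otimes W(A),
\end{equation}
where $e$ is the sum of $|a||b|$ over all pairs in which a terminal letter $a$
precedes a non-terminal letter $b$ in $x_0$. There are four things to check.

\smallskip
(i) \emph{$\theta$ is well defined.} The formula is linear in each letter.
Apply \eqref{rel:merge} or \eqref{rel:swap} to consecutive letters $a,b$. Every
other letter sees the same set of vertices to its right as before, so it keeps
its status, terminal or not. In \eqref{rel:merge} the letters $a$, $b$ and $ab$
all have the same status. In \eqref{rel:swap} each of $a,b$ keeps its status,
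because their vertices are adjacent. If \eqref{def:theta} puts $a$ and $b$ into
the same word, then they are still consecutive, $e$ is unchanged, and the two
values of $\theta$ satisfy the same relation. Otherwise the relation is
\eqref{rel:swap} inside $x_0$, and exactly one of $a,b$ is terminal. Then $x_0'$
and $x_0''$ are unchanged and $e$ changes by $\pm|a||b|$, as required.

\smallskip
(ii) \emph{$\mu\theta=\id$.} Suppose a terminal letter $a$ precedes a
non-terminal letter $b$. Their vertices are equal or adjacent. If they were
equal, $b$ would be terminal too, so they are adjacent. Hence
$x_0=(-1)^ex_0'x_0''$ in $A$, by \eqref{rel:swap}.

\smallskip
(iii) \emph{$\theta(\wt{E})\subset A\otimes C$.} Let $z=(x_0,\ldots,x_n)$ be
one of the monomials spanning $\wt{E}$. All letters of $x_1,\ldots,x_n$ are
terminal, since their vertices form a simplex. So $(x_0'',x_1,\ldots,x_n)$
consists exactly of the terminal letters of $z$. These include the last letter
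of $z$, and their vertices are pairwise equal or adjacent. As $K$ is flag,
these vertices form a non-empty simplex.

\smallskip
(iv) \emph{$\theta d_jz=d_j\theta z$ for $z$ as in \textup{(iii)} and
$n\geq1$.} If $j=n$ and $x_n$ is non-empty, both sides vanish. In every other
case, \eqref{def:W} shows that $d_jz$ is a monomial with the same sequence of
vertices as $z$. Its non-terminal letters are therefore those of $d_jx_0'$,
they lie in its first word, and $e$ is unchanged. Removing them leaves
$d_j(x_0'',x_1,\ldots,x_n)$; for $j=0$ this is
$((d_0x_0'')x_1,x_2,\ldots,x_n)$, since all letters of $x_1$ are terminal. Thus
\[
\theta d_jz=(-1)^e\,d_jx_0'\otimes d_j(x_0'',x_1,\ldots,x_n)=d_j\theta z.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Write $G=\underline{G}^K$ and $X=\underline{\W(G)}^K$. On
$\W(G_\sigma)\subset X$, the map $\phi$ is induced by the canonical
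homomorphism $G_\sigma\to G$. Hence it is simplicial and natural. It is
injective because its composite with $\W(G)\to\W(\prod_iG_i)$ is the inclusion
of $X$. Let $Y\subset W(G)$ be the preimage of $\phi(X)$, so that we have a map
of fibrations with the same fiber,
\begin{equation}\label{eq:fib}
(G\to Y\to X)\longrightarrow(G\to W(G)\to\W(G)).
\end{equation}
We show that $Y$ is weakly contractible.

Take $k=\mathbb{Z}$ and $A_i=\mathbb{Z}G_i$. Then $A=\mathbb{Z}G$, since the
two have the same universal property, and $W(A)$ is the chain complex of
$W(G)$. The subgroup $G_\sigma$ spans the same submodule of $A$ as the words
with vertices in $\sigma$. So the chain complex of $Y$ is $E$, and by Lemma
\ref{lem:key}, $Y$ has the integral homology of a point.

The functor $\pi_1$ on simplicial sets with one vertex and the functor $\pi_0$
on simplicial groups preserve colimits, being left adjoint to the nerve and to
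the constant simplicial group, respectively. Therefore $\phi$ induces an
isomorphism
\[
\pi_1X=\operatorname*{colim}_{\sigma\in K}\pi_1\W(G_\sigma)
\cong\operatorname*{colim}_{\sigma\in K}\pi_0G_\sigma
=\pi_0G\cong\pi_1\W(G).
\]
As $W(G)$ is contractible, it follows that $\pi_1Y\to\pi_1X$ is trivial. So
$\pi_1Y$ is a quotient of the abelian group $\pi_1G$, and
$\pi_1Y=H_1(Y)=0$. By the Hurewicz theorem all homotopy groups of $Y$ vanish.
Now $X$ and $\W(G)$ are connected, and the long exact sequences of
\eqref{eq:fib} show that $\phi$ induces isomorphisms
$\pi_nX\cong\pi_{n-1}G\cong\pi_n\W(G)$ for all $n\geq2$.
\end{proof}

Taking constant simplicial groups, we recover the discrete case.

\begin{cor}[see \cite{Dav12,Sta15}]
If $G_1,\ldots,G_m$ are discrete, then $\underline{\W(G)}^K$ is a
$K(\underline{G}^K,1)$.
\end{cor}

\begin{exm}
The passage to augmentation ideals is what makes \eqref{def:theta} well
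defined. Let $K$ be two points, and let $g\in G_1$ and $h\in G_2$ be
non-trivial elements of discrete groups. The group words $g$ and $ghh^{-1}$
represent the same element, but $g$ is terminal only in the first. In the group
ring we write instead $gh=1+(g-1)+(h-1)+(g-1)(h-1)$, and obtain
$\theta(gh)=1\otimes g+g\otimes(h-1)$ in dimension $0$. Thus $\theta$ is not
induced by a map of sets.
\end{exm}

\section{On the bar construction}\label{sec:bar}
Let $k$ be a field, let $A_1,\ldots,A_m$ be algebras, and put
$A=\underline{A}^K$. If the $A_i$ are Hopf algebras, the maps
$A_i\to A_i\otimes A_i\to A\otimes A$ have commuting images for adjacent
vertices, so they define a coproduct on $A$. Coassociativity and the counit
axiom can be checked on the generating subalgebras $A_i$, and so can the
condition that an algebra map out of $A$ preserves coproducts. If the $A_i$ are
connected, so is $A$. Hence in that case $A$ is also the graph product in the
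category of connected Hopf algebras, as considered in \cite{Cai23}.

The unnormalized bar construction $\bar{B}(A)$ is the simplicial vector space
$k\otimes_AW(A)$, where $A$ is regarded as a constant simplicial
algebra.\footnote{The face maps in \cite{Cai23} carry signs depending on the
degrees. Multiplying $[a_1|\cdots|a_n]$ by $(-1)^{\sum_p(n-p)|a_p|}$ passes
from one convention to the other and commutes with the map $\phi$ below.} Thus
$\bar{B}_n(A)=A^{\otimes n}$, with elements written $[a_1|\cdots|a_n]$. The
polyhedral product $\underline{\bar{B}(A)}^K\subset\bigotimes_{i=1}^m\bar{B}(A_i)$
is the sum, or equivalently the colimit, of the subspaces
$\bigotimes_{i\in\sigma}\bar{B}(A_i)$, $\sigma\in K$. For connected Hopf
algebras the next statement is \cite[Theorem 5.2]{Cai23}.

\begin{thm}\label{thm:algebra}
For any algebras $A_1,\ldots,A_m$ over a field, the map
$\phi\co\underline{\bar{B}(A)}^K\to\bar{B}(\underline{A}^K)$ given by
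\[
\bigotimes_{i=1}^m[a_{i,1}|\cdots|a_{i,n}]\longmapsto
\pm[a_{1,1}\cdots a_{m,1}|\cdots|a_{1,n}\cdots a_{m,n}],
\]
with the Koszul sign of the rearrangement, is a natural simplicial injection
and a chain homotopy equivalence. In particular it is a weak homotopy
equivalence.
\end{thm}

\begin{proof}
On $\bigotimes_{i\in\sigma}\bar{B}(A_i)\cong\bar{B}(A_\sigma)$ the map is
induced by $A_\sigma\to A$, so it is simplicial and natural. Composing with
$\bar{B}(A)\to\bar{B}(\bigotimes_iA_i)$ shows that it is injective. Its image
$P$ is spanned by the sequences of words whose support is a simplex, so that
$E_n=A\otimes P_n$.

By Lemma \ref{lem:key}, $E$ is a resolution of $k$ by free left $A$-modules.
So is the bar resolution $W(A)$. The inclusion $E\subset W(A)$ covers the
identity of $k$, and is therefore an $A$-linear chain homotopy equivalence
\cite[III.6]{Mac63}. Applying $k\otimes_A-$ to it gives the inclusion
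$P\subset\bar{B}(A)$. Finally, the homotopy groups of a simplicial vector space
are its homology groups.
\end{proof}

\section{On the homology}\label{sec:homology}
For a finite sequence of vertices $\mathbf{i}=(i_1,\ldots,i_l)$ put
$J_{\mathbf{i}}=J_{i_1}\otimes\cdots\otimes J_{i_l}$, which is $k$ if $l=0$.
Iterating the map $\theta$ gives the following decomposition, whose proof is
deferred to Section \ref{sec:app}.

\begin{prop}\label{prop:dec}
There is a set $N$ of finite sequences of vertices, depending only on $K$, such
that for all algebras $A_1,\ldots,A_m$ the multiplication map
$\bigoplus_{\mathbf{i}\in N}J_{\mathbf{i}}\to\underline{A}^K$ is an isomorphism
of graded $k$-modules.
\end{prop}

\begin{thm}[cf.\ {\cite[Theorem 4.2]{Cai23}}]\label{thm:homology}
Let $k$ be a field, let $G_1,\ldots,G_m$ be simplicial groups, and let
$H_i=H_*(G_i;k)$ be their Pontryagin algebras. The inclusions
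$G_i\to\underline{G}^K$ induce an isomorphism of algebras
\[
\psi\co\underline{H}^K\longrightarrow H_*(\underline{G}^K;k)
\]
which preserves coproducts. It is natural in the $G_i$ and for inclusions of
flag complexes. If the $G_i$ are reduced, it is an isomorphism of connected
Hopf algebras.
\end{thm}

\begin{proof}
The homomorphisms
$\bigotimes_{i\in\sigma}H_i=H_*(G_\sigma;k)\to H_*(\underline{G}^K;k)$ define
$\psi$. Naturality and compatibility with coproducts hold on each $H_i$, hence
everywhere. Let $J_i$ be the augmentation ideal of $kG_i$, so that $H_*(J_i)$
is the augmentation ideal of $H_i$. Multiplication is a simplicial map, so
Proposition \ref{prop:dec}, applied in each dimension, gives an isomorphism
$k\underline{G}^K\cong\bigoplus_{\mathbf{i}\in N}J_{\mathbf{i}}$ of simplicial
vector spaces. Applying the proposition to the $H_i$ as well identifies $\psi$
with the direct sum of the cross products
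\[
H_*(J_{i_1})\otimes\cdots\otimes H_*(J_{i_l})\longrightarrow
H_*(J_{i_1}\otimes\cdots\otimes J_{i_l}),\qquad\mathbf{i}\in N.
\]
These are isomorphisms by the K\"unneth theorem.
\end{proof}

\section{Appendix: decomposition of a graph product of algebras}\label{sec:app}
Let $M$ be the monoid of finite sequences of vertices under concatenation,
modulo the \emph{moves} $ii\leftrightarrow i$, and $ij\leftrightarrow ji$ for
adjacent $i,j$. The relations \eqref{rel:merge} and \eqref{rel:swap} preserve
the class in $M$ of the sequence of vertices of a word. Hence
$A=\underline{A}^K$ splits as $\bigoplus_{w\in M}A_w$. In dimension $0$,
formula \eqref{def:theta} gives a right inverse $\theta\co A\to A\otimes A$ of
the multiplication $\mu$.

\begin{proof}[Proof of Proposition \ref{prop:dec}]
For each $w\in M$ we find a representative $\mathbf{n}(w)$, independent of the
algebras, such that $J_{\mathbf{n}(w)}\to A_w$ is an isomorphism. These
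representatives form the set $N$.

If the vertices occurring in $w$ form a simplex, possibly empty, let
$\mathbf{n}(w)$ list them in increasing order. The map is onto by
\eqref{rel:merge} and \eqref{rel:swap}. It is injective because its composite
with $A\to\bigotimes_iA_i$ is the inclusion of a direct summand.

For the remaining $w$ we use induction on the length of a shortest
representative $\mathbf{i}$. Let $\mathbf{i}'$ and $\mathbf{i}''$ be its
subsequences of non-terminal and terminal entries, with classes $w'$ and $w''$.
Then $\mathbf{i}'$ is shorter than $\mathbf{i}$, and the vertices of
$\mathbf{i}''$ form a simplex. We refer to steps (i) and (ii) in the proof of
Lemma \ref{lem:key}. By (i), moves preserve the status of the entries, and all
representatives of $w$ give the same classes $w'$ and $w''$. By (ii),
$\mathbf{i}'\mathbf{i}''$ is obtained from $\mathbf{i}$ by exchanges. So
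$w=w'w''$, and we have maps
\[
\theta\co A_w\to A_{w'}\otimes A_{w''},\qquad
\mu\co A_{w'}\otimes A_{w''}\to A_w,\qquad \mu\theta=\id .
\]
It also follows that the terminal entries of $\mathbf{i}'\mathbf{i}''$ are
exactly those of the second factor, and that this remains true after any moves
inside the two factors. Hence $\theta(xy)=x\otimes y$ for all words $x$ of
class $w'$ and $y$ of class $w''$, that is, $\theta\mu=\id$. Thus $\mu$ is an
isomorphism, and we may take $\mathbf{n}(w)=\mathbf{n}(w')\mathbf{n}(w'')$.
\end{proof}

\end{document}
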